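\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Coloring Graphs of Small Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that three-coloring is NP-complete for graphs of twin-width at most
three, even when the graph is triangle-free and 3-degenerate and a contraction
sequence is given. Hardness follows for every larger fixed number of colors; it
was previously known for twin-width four. For triangle-free graphs of
twin-width $t\ge2$, we show that the known upper bound of $t+2$ colors is tight.
For each $t\ge25$, it is NP-complete to decide whether such a graph can be
colored with $t+1$ colors.
\end{abstract}

\section{Introduction}

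A {\em contraction sequence} \cite{TWI} for a graph starts from the partition
of its vertices into singletons, and merges two parts at a time until one part
remains. Two disjoint sets of vertices are {\em adjacent} if some edge joins
them, and {\em complete} to each other if all possible edges join them. They
form a {\em red pair} if they are adjacent but not complete. The {\em red
degree} of a part is the number of red pairs it forms with other current parts,
and the {\em width} of the sequence is the largest red degree that ever occurs.
The {\em twin-width} of the graph is the smallest width of any contraction
sequence. In this paper we ask how small the twin-width can be while coloring
remains difficult.

The question takes several forms. The number of colors may be fixed, or it may
be part of the input. The graphs may be arbitrary, or they may be required to be
triangle-free, in which case the twin-width bounds the chromatic number.
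They may also be required to be sparse, for instance {\em $d$-degenerate}
(every subgraph has a vertex of degree at most $d$).

Bonnet \cite{Bon} proved that coloring is NP-hard for twin-width three when the
number of colors is part of the input. For a fixed number $k\ge3$ of colors he
proved hardness for twin-width four, leaving twin-width three open. The step
from four to three is a substantial one: he observed that every graph is an
induced minor of a graph of twin-width at most four, whereas twin-width three
excludes a fixed planar induced minor. He also pointed out that very few
problems are known to be polynomial for some twin-width $d$ and NP-hard for
$d+1$. For triangle-free graphs of twin-width $t$, Bonnet et al.\ \cite{TWIII}
showed that $t+2$ colors suffice. The best earlier examples known to us, the
twincut graphs \cite{Twincut}, give a lower bound of $t+1$.

Here we settle the case of twin-width three, by showing that $k$-coloring is
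NP-complete there for every $k\ge3$. Among graphs of bounded degeneracy this
value of the twin-width is the smallest possible, unless $\mathrm{P}=\mathrm{NP}$.
We then close the gap for triangle-free graphs, by giving examples that need
$t+2$ colors for every $t\ge2$. Finally, for every $k\ge26$ we find the exact
twin-width at which $k$-coloring of triangle-free graphs becomes hard: the answer
is always yes for twin-width $k-2$, and the problem is NP-complete for
twin-width $k-1$. All of our reductions produce a contraction sequence along with
the graph.

\section{Forcing a color}

We will repeatedly need to make a set of vertices take a single color without
creating triangles. We do this with the tree underlying the twincut graphs
\cite{Twincut}, which in turn refines a construction of Zykov \cite{Zykov}.

A {\em marked graph} is a triangle-free graph $Q$ together with a nonempty
independent set $W\ne V(Q)$ of {\em marked} vertices. A proper coloring of $Q$
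is {\em good} if all marked vertices have the same color. A {\em marked
sequence} is an initial segment of a contraction sequence for $Q$ that ends with
the two parts $W$ and $V(Q)\setminus W$. In particular, it never merges marked
vertices with unmarked ones.

Let $k\ge3$, and let $J$ be a triangle-free graph with chromatic number $k-1$.
Form a rooted tree with all leaves at depth $k-1$, in which each non-leaf has
$|V(J)|$ children. The graph $T(Q,J)$ has a vertex for each node other than the
root, and the children of each non-leaf induce a copy of $J$. The tree edges are
not edges of the graph. For each leaf we add a copy of $Q$, and join its marked
vertices to the $k-1$ non-root nodes on the path from the root to that leaf.

\begin{lemma}\label{force}
The graph $T(Q,J)$ is triangle-free, and is $k$-colorable if and only if $Q$ has
a good $k$-coloring. Running a marked sequence in each copy of $Q$ creates no
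red pairs outside that copy. If $J$ has twin-width at most $d$, the contraction
can then be completed with all red degrees at most $\max(3,d+1)$. If $J=K_2$, it
can be completed with all red degrees at most two.
\end{lemma}

\begin{proof}
Adjacent nodes are siblings, so no marked vertex is adjacent to both of them.
The neighbors of a node inside the copies of $Q$ are marked, so no two of them
are adjacent. Any triangle would therefore lie in a copy of $J$ or of $Q$, and
there is none.

Given a good $k$-coloring of $Q$, use it in every copy, and color the copies of
$J$ with the $k-1$ colors not used on $W$. Conversely, given a $k$-coloring of
$T(Q,J)$, walk down from the root. As long as we have seen fewer than $k-1$
colors, some child of the current node has a new color, and we move to it. We
reach a leaf having seen $k-1$ different colors. Only one color remains for the
marked vertices of its copy of $Q$, so that copy has a good coloring.

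For a node $y$, let $W_y$ consist of the marked vertices in the copies of $Q$
belonging to leaves of the subtree at $y$. Let $Z_y$ consist of the unmarked
vertices of these copies and the proper descendants of $y$. The non-root nodes
among $y$ and its ancestors are complete to $W_y$ and not adjacent to $Z_y$, and
no other vertex outside $W_y\cup Z_y$ has a neighbor in either set. Hence merges
within $W_y$, or within $Z_y$, create no red pairs with outside vertices. This
proves the claim about marked sequences, after which $W_y$ and $Z_y$ are parts
for every leaf $y$.

We continue upwards. Suppose $W_y$ and $Z_y$ are parts for every child $y$ of
$x$. For a set $A$ of these children, write $W_A$ and $Z_A$ for the
corresponding unions. Follow a contraction sequence of width $d$ for the copy of
$J$ on the children. When it calls for a merge of $A$ and $B$, first merge $Z_A$
with $Z_B$, then $W_A$ with $W_B$, and then $A$ with $B$. Throughout, a $Z$-part
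forms red pairs with at most two $W$-parts. A $W$-part forms red pairs with at
most one $Z$-part and two parts of $J$. A part of $J$ forms red pairs with at
most $d$ other parts of $J$ and one $W$-part. If $J=K_2$ we instead merge the
two children first, then the $Z$-parts, and then the $W$-parts, and no red degree
exceeds two. When the children have become one part, we merge it with the
remaining $Z$-part to obtain $Z_x$. At the root two parts remain, and we merge
them.
\end{proof}

\section{Twin-width three}

\begin{theorem}\label{three}
Three-coloring is NP-complete for triangle-free 3-degenerate graphs given with a
contraction sequence of width at most three.
\end{theorem}

\begin{proof}
Membership in NP is clear. Given a formula in conjunctive normal form with
variables $x_1,\ldots,x_n$, we build a marked graph $Q$ that has a good
three-coloring exactly when the formula is satisfiable, and that has a marked
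sequence of width at most three. By Lemma~\ref{force}, $T(Q,K_2)$ is then
triangle-free, has a contraction sequence of width at most three, and is
three-colorable exactly when the formula is satisfiable. We check its degeneracy
at the end.

The graph $Q$ consists mostly of disjoint paths, together with vertices that have
neighbors on every path, met by all the paths in the same order. This
pattern comes from the graphs of Pohoata \cite{Poh} and Davies \cite{Dav}; sparse
graphs of twin-width three and large treewidth also appear in \cite{Sparse}.
Each of our paths represents a clause. It has to pass every variable, but it
will be affected only by the variables at which it doubles back.

\medskip\noindent{\em Construction.}
We use $3n$ {\em stations}. Station $j$ has two {\em guards} $g_j$ and $g'_j$, a
marked vertex $z_j$ adjacent to both guards, and two vertex sets $L_j$ and $R_j$.
Guard $g_j$ is complete to $L_j$, and guard $g'_j$ is complete to $R_j$. Variable
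$x_i$ owns stations $3i-2$, $3i-1$, and $3i$. We join both guards of the first of
these stations to both guards of the third. We join both guards of the middle
station to a new vertex $h_i$, and give $h_i$ a new marked neighbor $z'_i$.

The sets $L_j$ and $R_j$ are made up of the inner vertices of disjoint paths, one
for each clause. Both endpoints of each path are marked. Let $S$ be the set of
first vertices of the paths, and $E$ the set of last vertices. The inner vertices
of a path are grouped into consecutive pairs, where a {\em $(j,l)$-pair} is a
vertex of $L_j$ followed by a vertex of $R_l$. Every path has a $(j,j)$-pair for
each $j=1,\ldots,3n$, in this order. For each literal of its clause it has one
extra $(j+1,j)$-pair, placed between its $(j,j)$-pair and its $(j+1,j+1)$-pair.
Here $j=3i-2$ for the literal $x_i$, and $j=3i-1$ for the literal $\neg x_i$.
Thus, at a literal, the path visits
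$$L_j,\ R_j,\ L_{j+1},\ R_j,\ L_{j+1},\ R_{j+1}.$$

Call the sets $S,L_1,R_1,\ldots,L_{3n},R_{3n},E$, in this order, the {\em
columns}. Each path edge joins consecutive columns, and each path has one or two
vertices in each column. The only neighbor of a path vertex off its path is the
guard of its column, if there is one, and this guard has no neighbor in any other
column. So no triangle contains a path vertex. The remaining vertices induce a
bipartite graph, and the marked vertices are independent. Hence $Q$ is a marked
graph.

\medskip\noindent{\em Colorings.}
Use colors $0,1,2$, and give the marked vertices color $0$. The guards and the
vertices $h_i$ must then have colors $1$ and $2$. The two guards of station $j$
have a common neighbor colored $1$ or $2$, so they share a color $\gamma_j$.
Moreover $\gamma_{3i-2}\ne\gamma_{3i}$. Any choice of the $\gamma_j\in\{1,2\}$
subject to these inequalities extends to all vertices outside the paths.

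Exactly one of $\gamma_{3i-2}\ne\gamma_{3i-1}$ and $\gamma_{3i-1}\ne\gamma_{3i}$
holds. We take $x_i$ to be true in the first case and false in the second; every
truth assignment arises in this way. A vertex of $L_j\cup R_j$ may use color $0$
and one nonzero color, $3-\gamma_j$. Call a pair {\em free} if its two vertices
have different nonzero colors available. A $(j,j)$-pair is never free, and the
pair belonging to a literal is free exactly when the literal is true.

We claim that a path can be colored if and only if it has a free pair. Write its
pairs, in order, as $u_1v_1,\ldots,u_rv_r$. If none is free, each pair must use
color $0$ exactly once. Since $u_1$ is adjacent to a marked endpoint, $v_1$ has
color $0$. Then $u_2$ does not, so $v_2$ does, and so on. Finally $v_r$ has color
$0$, which is impossible since it is adjacent to the other marked endpoint. If
instead $u_sv_s$ is free, give color $0$ to $v_1,\ldots,v_{s-1}$ and to
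$u_{s+1},\ldots,u_r$, and give every other inner vertex its nonzero color. The
edge $u_sv_s$ has two different nonzero colors, and every other edge of the path
has exactly one endpoint of color $0$. This proves the claim. No edges join
different paths, so $Q$ has a good three-coloring if and only if the formula is
satisfiable.

\medskip\noindent{\em Contraction.}
We first contract each column to a single part. A vertex outside the columns that
is adjacent to a column is complete to it, so during this stage we need only
count red pairs among parts inside the columns.

Take the paths one at a time, and go through the columns from left to right,
merging the two vertices of the path in a column whenever it has two. The newly
formed part is adjacent to at most one part on its left and two on its right.
Every other part of the path has red degree at most two. Each path now has one
part in each column.

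Next we combine the paths. Suppose the paths combined so far form parts
$U_1,U_2,\ldots$, one in each column, and the next path forms parts
$V_1,V_2,\ldots$. Merge $U_j$ with $V_j$ for $j=1,2,\ldots$ in turn. After the
$j$th merge, the new part is adjacent within the columns only to
$U_{j-1}\cup V_{j-1}$, $U_{j+1}$, and $V_{j+1}$. Every other part is adjacent to
at most two parts within the columns. When all paths have been combined, the
columns are parts, and the only red pairs are between consecutive columns.

Now, for each station, merge its guards into a part $G_j$. The two guards have
the same neighbors outside the columns, so the only new red pairs are those of
$G_j$ with $L_j$ and $R_j$, which reach red degree at most three. Then merge
$L_j$ and $R_j$ into a part $D_j$, which also has red degree at most three. After
this has been done for all stations, for each middle station $j=3i-1$ merge
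$z_j$ with $z'_i$, and then merge $h_i$ into $G_j$. The parts involved have red
degree at most two, and no other red degree changes. For every $j$, write $O_j$
for the part containing $z_j$.

At this point the adjacencies among parts are as follows. The parts
$S,D_1,\ldots,D_{3n},E$ form a path, each $G_j$ is adjacent to $D_j$ and $O_j$,
and each $G_{3i-2}$ is adjacent to $G_{3i}$. So every part is adjacent to at most
three others, and we will keep this true. We grow a marked part $M$, initially
$S$, and an unmarked part $N$, initially empty. For $j=1,\ldots,3n$, add $O_j$
to $M$, then $G_j$ to $N$, and then $D_j$ to $N$. The number of parts adjacent to
a part not yet absorbed cannot increase. During round $j$, part $M$ can be
adjacent only to $N$, $G_j$, and $D_1$. Part $N$ can be adjacent only to $M$, to
the first unabsorbed part among $D_1,\ldots,D_{3n},E$, and to the part $G_{3i}$
of the variable that owns station $j$. Finally add $E$ to $M$. This completes a
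marked sequence of width at most three.

It remains to check that $T(Q,K_2)$ is 3-degenerate. In every copy of $Q$, delete
the inner path vertices, then the vertices $h_i$, then the guards, and then the
marked vertices. Last, delete the tree nodes. Each vertex has degree at most
three when it is deleted.
\end{proof}

A vertex adjacent to all others can be left unmerged until the end, and never
belongs to a red pair. Adding $k-3$ such vertices gives the following.

\begin{corollary}
For every $k\ge3$, $k$-coloring is NP-complete for $k$-degenerate graphs of
twin-width at most three.
\end{corollary}

Bergougnoux et al.\ \cite{Sparse} proved that, for each $s$, the graphs of
twin-width at most two with no $K_{s,s}$ subgraph have bounded treewidth. Thus,
for graphs of bounded degeneracy, $k$-coloring takes polynomial time when the
twin-width is at most two, and the corollary is tight. The degeneracy in
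Theorem~\ref{three} is also tight, since 2-degenerate graphs are three-colorable.

We also note a consequence that does not mention twin-width. Bonnet \cite{Bon}
showed that there is a planar graph $P$ that is not an induced minor of any graph
of twin-width at most three. By Theorem~\ref{three}, three-coloring is
NP-complete for triangle-free 3-degenerate graphs with no induced minor $P$. In
contrast, graphs of bounded maximum degree that exclude a planar induced minor
have bounded treewidth \cite{Kor}.

\section{Triangle-free chromatic number}

We begin by recalling why a triangle-free graph of twin-width $t$ can be colored
with $t+2$ colors \cite{TWIII}. (A similar splitting argument, in which children
inherit the color of their parent, was used to four-color quadtrees \cite{EBH}.)
Run the contraction sequence backwards, keeping adjacent parts differently
colored. When a part splits into two nonadjacent pieces, both keep its color. If
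the pieces are adjacent, the part contained an edge, so no other part was complete
to it. It was therefore adjacent to at most $t$ parts. One piece keeps the old
color, and the other has at most $t+1$ colors to avoid.

For $t=1$ the bound is not attained. Any merge in a cycle of length at least five
creates red degree at least two, and twin-width does not increase on passing to
an induced subgraph, so triangle-free graphs of twin-width one are bipartite. We
will see that this is the only exception.

We need a way to add one color at the cost of one unit of twin-width. For use in
the next section, we keep track of which parts pay this cost. Suppose the vertices
of a graph are partitioned into independent sets, called {\em classes}. A part is
{\em mixed} if it meets more than one class, and a merge is {\em mixed} if it
produces a mixed part. A contraction sequence, together with such a partition, is
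a {\em $(c,d)$-sequence} if
\begin{enumerate}
\item its width is at most $c$;
\item mixed parts always have red degree at most $d$; and
\item the two parts joined by a mixed merge are unions of classes, and have red
degree at most $d$ just before the merge.
\end{enumerate}
With singletons as classes, any sequence of width at most $d$ is a
$(d,d)$-sequence.

\begin{lemma}\label{step}
Fix $d\ge2$, $k\ge4$, and a triangle-free graph $J$ with chromatic number $k-1$
and twin-width at most $d$. From a triangle-free graph $H$ with a
$(c,d)$-sequence we can construct, in polynomial time, a triangle-free graph $H'$
with a $(\max(c,d+1),d+1)$-sequence, such that $H'$ is $k$-colorable if and only
if $H$ is $(k-1)$-colorable.
\end{lemma}

\begin{proof}
Form $Q$ from $H$ by adding, for each class, a marked vertex whose neighborhood
is that class. Classes are independent, so $Q$ is triangle-free. It has a good
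$k$-coloring exactly when $H$ is $(k-1)$-colorable. Let $H'=T(Q,J)$, and take as
its classes the copies of the classes of $H$, with all other vertices as
singletons. By Lemma~\ref{force}, only the sequence remains to be described.

For a union $A$ of classes of $H$, let $W_A$ be the set of their marked vertices.
In each copy of $Q$, follow the given sequence for $H$, but immediately before
each mixed merge of two parts $A$ and $B$, merge $W_A$ with $W_B$. By the third
condition and induction, $W_A$ and $W_B$ are parts at that moment. The result is
a marked sequence.

A part consisting of marked vertices forms red pairs with at most two parts of
$H$. A part of $H$ that lies within one class is complete to the marked vertex of
that class, which stays a singleton until just before the class takes part in a
mixed merge. So the red degree of a part of $H$ differs from its red degree in the
given sequence only if the part is mixed or is about to take part in a mixed
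merge. In both cases it rises by at most one, from at most $d$. We finish as in
Lemma~\ref{force}. During this last stage all parts are unions of classes and
have red degree at most $d+1$. All three conditions follow.
\end{proof}

\begin{theorem}\label{tight}
For every $t\ge2$ there is a triangle-free graph of twin-width $t$ with chromatic
number $t+2$.
\end{theorem}

\begin{proof}
By the upper bound, it is enough to find a triangle-free graph of twin-width at
most $t$ that is not $(t+1)$-colorable.

For $t=2$, let $Q$ consist of a five-cycle $c_1c_2c_3c_4c_5$ and four marked
vertices: $w_1$ adjacent to $c_1$ and $c_4$, and $w_i$ adjacent to $c_i$ for
$i=2,3,5$. A good three-coloring would leave only two colors for the cycle, so
there is none. The following merges form a marked sequence. Each line shows the
new part and the parts with which it forms red pairs.
$$
\begin{array}{ll}
A=\{c_1,c_4\} & c_2,\ c_3\\
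B=\{w_2,w_3\} & c_2,\ c_3\\
C=\{c_2,c_3\} & A,\ B\\
B'=B\cup\{w_5\} & C,\ c_5\\
C'=C\cup\{c_5\} & A,\ B'\\
W=B'\cup\{w_1\} & A,\ C'\\
A\cup C' & W
\end{array}
$$
No red degree exceeds two. By Lemma~\ref{force}, $T(Q,K_2)$ is triangle-free, has
twin-width at most two, and is not three-colorable. (It is a variant of the
4-chromatic twincut graph; letting $c_1$ and $c_4$ share a marked neighbor is
what allows the first merge.)

Now suppose $H$ is triangle-free, with twin-width $t\ge2$ and chromatic number
$t+2$. Let $J$ be an induced subgraph of $H$ with chromatic number $t+1$.
Lemma~\ref{step}, with $c=d=t$ and $k=t+2$, gives a triangle-free graph of
twin-width at most $t+1$ that is not $(t+2)$-colorable.
\end{proof}

\section{Triangle-free complexity}

Triangle-free graphs of twin-width at most $k-2$ are always $k$-colorable. As we
now show, for large $k$ the problem becomes hard at the very next value.

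\begin{theorem}\label{threshold}
For every $k\ge3$, $k$-coloring is NP-complete for triangle-free graphs of
twin-width at most $k$. For every $k\ge26$, it is NP-complete for triangle-free
graphs of twin-width at most $k-1$.
\end{theorem}

\begin{proof}
For each $k\ge4$ there is a triangle-free graph with chromatic number $k-1$ and
twin-width at most $k-2$: a five-cycle if $k=4$, and the graph of
Theorem~\ref{tight} otherwise. Starting from Theorem~\ref{three} and applying
Lemma~\ref{step} $k-3$ times, with these graphs as $J$, proves the first
statement. For the second, it is enough to show that three-coloring is NP-hard
for triangle-free graphs given with a $(25,2)$-sequence. The same $k-3$
applications then produce a $(\max(25,k-1),k-1)$-sequence.

Let $G$ be an instance from Theorem~\ref{three}. We encode it as a list coloring
problem on a bipartite graph, a well known source of hard instances \cite{Kra}.
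The two sides $X$ and $Y$ will be classes, so that almost all of the contraction
is unmixed.

For each vertex $v$ of $G$ create vertices $v_X\in X$ and $v_Y\in Y$, and for each
edge $uv$ create edges $u_Xv_Y$ and $v_Xu_Y$. For each $v$ and each ordered pair
$(i,l)$ of distinct colors from $\{0,1,2\}$, add a path $v_X,e,f,v_Y$ with new
vertices $e\in Y$ and $f\in X$. We forbid color $l$ at $e$, and color $i$ at $f$.
If $v_X$ has color $i$ and $v_Y$ has color $l$, then $e$ and $f$ are both forced
to the third color, and the path cannot be colored. Otherwise it can: give $e$
color $i$ if $v_X$ allows it, or else give $f$ color $l$, and then color the
remaining vertex. The six paths together thus require exactly that $v_X$ and
$v_Y$ have the same color. The vertices so far fall into fourteen {\em layers},
each an independent set with one vertex for every vertex of $G$: two main layers,
six layers of vertices $e$, and six layers of vertices $f$.

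To enforce the forbidden colors, add two adjacent vertices $p_1,p_2$, and add
vertices $y_1,y_2$ to $Y$, with $y_1$ adjacent to $p_2$ and $y_2$ adjacent to
$p_1$. Give each of these four vertices its own marked neighbor. In a good
three-coloring we may name the colors so that the marked vertices have color $0$,
and $p_i$ and $y_i$ have color $i$. For $i=1,2$, join $p_i$ to the layers in $Y$
that forbid $i$, and join $y_i$ to the layers in $X$ that forbid $i$. Join each of
the four layers that forbid $0$ to its own new marked vertex. Call the resulting
graph $Q$, and its set of eight marked vertices $W$. The sets $X$ and $Y$ are
independent, and so is the neighborhood of each of $p_1$, $p_2$, and the marked
vertices. Hence $Q$ is triangle-free. It has a good three-coloring exactly when
$G$ is three-colorable.

Take $X$, $Y$, $W$, $\{p_1\}$, and $\{p_2\}$ as classes. Follow the width-three
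sequence for $G$, performing each merge in all fourteen layers, one layer at a
time. At any moment each layer is partitioned according to one of two consecutive
partitions of $G$. The twelve vertices outside the layers belong to no red pairs.
Between two layers joined by a matching, a part is adjacent to at most two parts,
and each layer is matched to at most six others. Between the two main layers, a
part forms red pairs with at most two parts whose vertex sets in $G$ overlap its
own, and with at most three others. So red degrees are at most $17$.

When each layer has become a single part there are $26$ parts, so no later red
degree can exceed $25$. Merge within classes until the parts are $X$, $Y$, $W$,
$\{p_1\}$, and $\{p_2\}$. No merge so far has been mixed. The vertices $p_1$ and
$p_2$ are complete to each other and are not adjacent to $X$, so each of
$\{p_1\}$, $\{p_2\}$, and $X$ forms red pairs only with $Y$ and $W$. Merge $p_1$
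with $p_2$, and then merge the result with $X$; the new parts also form red pairs
only with $Y$ and $W$. Three parts remain, and we merge the two unmarked ones.

This is a marked sequence satisfying the three conditions with $c=25$ and $d=2$.
Run it in each copy of $Q$ in $T(Q,K_2)$, treating the tree nodes as singleton
classes. Lemma~\ref{force} completes it with red degrees at most two, all parts
being unions of classes. So $T(Q,K_2)$ is a triangle-free graph with a
$(25,2)$-sequence, and it is three-colorable if and only if $G$ is.
\end{proof}

In particular, for every $d\ge24$, deciding whether a graph is triangle-free and
$(d+2)$-colorable takes polynomial time for twin-width at most $d$, and is
NP-complete for twin-width at most $d+1$.

\section{Conclusions}

Every fixed number of colors from three upwards gives an NP-complete coloring
problem on graphs of twin-width three. The largest chromatic number of a
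triangle-free graph of twin-width $t$ is exactly $t+2$ for $t\ge2$, and for
$t\ge25$ it is NP-complete to tell whether the last color is needed. We have not
tried to optimize the constant $25$, and our reductions do not decide the
complexity of $(t+1)$-coloring triangle-free graphs of twin-width $t$ for
$2\le t\le24$. It would also be of interest to know whether coloring is hard for
twin-width two when the number of colors is part of the input.

\end{document}
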